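\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\hgt}{ht}

\title[Polynomial Sidon sequences]{Polynomial Sidon sequences: from Vojta's inequality to $B_h$ polynomials of linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11B83; Secondary: 11D41, 11J97, 14G05.}
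\keywords{Sidon sequences, $B_h$ sequences, integral points, Vojta's inequality.}

\begin{document}

\begin{abstract}
Erd\H os and Graham asked whether the values of some integer polynomial form a Sidon sequence. Using the recently announced proof of Vojta's height inequality, we show that a polynomial of degree $7$ has this property. More generally, for every $h\ge2$ there is an integer polynomial of degree $4h-1$ whose values at the positive integers have distinct $h$-fold sums, and almost every integer polynomial of any fixed degree $d\ge4h+1$ has the same property. The degree $4h-1$ is optimal up to a factor of $4$. These results follow from a bound for the dimension of the set of positive integer solutions of a linear equation in the values of a general polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polynomial Sidon sequences}
A sequence of integers is a \emph{Sidon sequence} if its pairwise sums are distinct. A long-standing problem of Erd\H os and Graham \cite{EG}, listed as Problem 324 in \cite{Bloom}, asks whether such a sequence can be given by a polynomial.

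\begin{question}[Erd\H os--Graham]\label{q:EG}
Is there a polynomial $f\in\Z[x]$ such that the sums $f(u)+f(v)$, for integers $0\le u<v$, are all distinct?
\end{question}

One expects $f(x)=x^5$ to work; compare \cite{LPS}. The earlier results closest to Question~\ref{q:EG} are the following:
\begin{itemize}
\item Ruzsa \cite{Ruzsa} proved that there are a real number $\xi$ and an integer $n_0$ for which the numbers $n^5+\lfloor\xi n^4\rfloor$, $n\ge n_0$, form a Sidon sequence.
\item Dubickas and Novikas \cite{DN} proved that no cubic polynomial generates a Sidon sequence. The same holds, more easily, in degrees $1$ and $2$.
\item Nontrivial coincidences among sums of polynomial values are known to be rare when the degree is large. See Browning \cite{Browning} for sums of few values, and Salberger and Wooley \cite{SW} for sums of any number of values.
\end{itemize}

We answer Question~\ref{q:EG}, together with its analogue for longer sums.

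\begin{defin}
Let $h\ge2$. We call $f\in\Z[x]$ a {\bf $\boldsymbol{B_h}$ polynomial} if every solution in positive integers of
\begin{equation}\label{eq:Bh}
f(u_1)+\dots+f(u_h)=f(v_1)+\dots+f(v_h)
\end{equation}
is \emph{trivial}, meaning that $(v_1,\dots,v_h)$ is a permutation of $(u_1,\dots,u_h)$.
\end{defin}

Our one deep input is Vojta's height inequality, conjectured in \cite{Vojta} and proved in a recent preprint of OpenAI \cite{OAI}. The case we need is stated as Theorem~\ref{thm:vojta} below, and both of our main theorems depend on it.

\begin{thm}\label{thm:Bh}
Let $h\ge2$.
\begin{enumerate}
\item[\textup{(1)}] For every $d\ge4h-1$ there is a $B_h$ polynomial of degree $d$ with positive coefficients.
\item[\textup{(2)}] For every $d\ge4h$ there is a nonzero polynomial $\Delta$ in $d$ variables with the following property. If $f=\sum_{k=0}^da_kx^k\in\Z[x]$ and $\Delta(a_1,\dots,a_d)\ne0$, then \eqref{eq:Bh} has only finitely many nontrivial solutions in positive integers. In particular, $f(x+r)$ is then a $B_h$ polynomial for all large integers $r$.
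\item[\textup{(3)}] For every $d\ge4h+1$, all but $O\big(B^{d+1-1/(16hd)}\big)$ of the integer polynomials of degree at most $d$ with coefficients in $[-B,B]$ are $B_h$ polynomials. The implied constant depends only on $h$ and $d$.
\end{enumerate}
\end{thm}

Taking $h=2$ and replacing $x$ by $x+1$ settles the question of Erd\H os and Graham.

\begin{cor}
Question~\ref{q:EG} has a positive answer, with $f$ of degree $7$.
\end{cor}

\begin{remark}
The first $M$ values of a $B_h$ polynomial of degree $d$ have $\gg M^h$ distinct $h$-fold sums, all of size $O(M^d)$. Hence $d\ge h$, and the least degree of a $B_h$ polynomial lies between $h$ and $4h-1$. For $h=2$ it lies between $4$ and $7$. We do not decide whether $x^5$ works, and our proof does not write down a specific polynomial.
\end{remark}

\begin{remark}
Given Vojta's inequality, there is a shorter route to a $B_2$ polynomial of degree $9$. The rational points of the Fermat surface of degree $9$ are not Zariski dense, and its only curves of genus at most $1$ are the usual lines \cite{Green}. By Faltings's theorem, only finitely many rational points lie off these lines, so $(Mx+1)^9$ works for a suitable $M$. With $2h$ terms, however, the Wronskian argument of \cite{Green} requires $d>4h(h-1)$. To reach degrees linear in $h$, and to treat typical polynomials, we vary the coefficients of $f$ and use the positivity of the variables.
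\end{remark}

\subsection{Linear equations in the values of a general polynomial}
Fix integers $n,d\ge1$ and nonzero integers $c_1,\dots,c_n$. For $a=(a_1,\dots,a_d)\in\Z^d$, put $f_a(x)=\sum_{k=1}^da_kx^k$ and $|a|=\max_k|a_k|$. We call $x=(x_1,\dots,x_n)\in\Z^n$ {\bf admissible} if $0<x_1<\dots<x_n$, and we study the admissible solutions of
\begin{equation}\label{eq:main}
c_1f_a(x_1)+\dots+c_nf_a(x_n)=0.
\end{equation}
By convention, an algebraic set of negative dimension is empty.

\begin{thm}\label{thm:main}
With this notation, the following statements hold.
\begin{enumerate}
\item[\textup{(1)}] There are a nonzero polynomial $\Delta$ in $d$ variables and a constant $C$ such that, for every $a\in\Z^d$ with $\Delta(a)\ne0$, the admissible solutions of \eqref{eq:main} with $x_n>(2+|a|)^C$ lie in an algebraic set of dimension at most $2n-d$.
\item[\textup{(2)}] If $d\ge2n+1$, then the number of $a\in\Z^d$ with $|a|\le B$ for which \eqref{eq:main} has an admissible solution is $O\big(B^{d-1/(8nd)}\big)$.
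\end{enumerate}
Here $\Delta$, $C$ and the implied constant depend only on $d$ and $c_1,\dots,c_n$.
\end{thm}

Vojta's inequality says nothing about the points of its exceptional set, so the work lies in controlling every subvariety of \eqref{eq:main}. We do this by differentiating with respect to the coefficients of the equation. This idea is due to Clemens \cite{Clemens}, Ein \cite{Ein} and Voisin \cite{Voisin}, who applied it to the family of all hypersurfaces of a given degree; see \cite{PR} for a logarithmic version. Our family has only $d$ parameters, and we replace the global generation statements used in those papers by an estimate for real power sums. The use of Noetherian induction and of many copies of a family follows Caporaso, Harris and Mazur \cite{CHM}. We also mention the related work of Poonen \cite{Poonen}, who deduced the existence of a polynomial injection $\Q\times\Q\to\Q$ from the Bombieri--Lang conjecture.

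\subsection{Organization of the paper}
In Section~\ref{sec:vojta} we state Vojta's inequality and deduce from it a bound for Jacobians at integral points. Section~\ref{sec:sums} contains the estimate for power sums. We combine the two in Section~\ref{sec:universal}, and we prove Theorems~\ref{thm:main} and~\ref{thm:Bh} in Section~\ref{sec:proofs}.

\section{Vojta's inequality and Jacobians}\label{sec:vojta}

\subsection{Heights and generic sequences}
All varieties and closed subsets are defined over $\Q$. For a divisor $D$ on a smooth projective variety $V$, choose local height functions $\lambda_{D,v}$ as in \cite[Chapter 2]{BG}. For $P\in V(\Q)$ outside the support of $D$, put
\[
\cN(D,P)=\sum_{p\text{ prime}}\lambda_{D,p}(P).
\]
The logarithmic height attached to the class of $D$ then satisfies
\[
\hgt_D(P)=\lambda_{D,\infty}(P)+\cN(D,P)+O(1).
\]
Up to bounded functions, $\cN(D,\cdot)$ is additive in $D$, is compatible with pullback, and is nonnegative when $D$ is effective.

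\begin{thm}[Vojta's inequality, {\cite[Theorem A]{OAI}}]\label{thm:vojta}
Let $V$ be a smooth integral projective variety over $\Q$, let $D$ be a reduced simple normal crossings divisor on $V$, let $L$ be a big divisor, and let $\epsilon>0$. Then there are a proper closed subset $V'\subset V$ containing $D$ and a constant $C$ such that
\[
\hgt_{K_V+D}(P)\le\cN(D,P)+\epsilon\hgt_L(P)+C\qquad\text{for all }P\in(V\setminus V')(\Q).
\]
\end{thm}

The result in \cite{OAI} is stronger, since it has a truncated counting function and allows algebraic points of bounded degree. It is restated in \cite[Theorem 2.2]{Cond}, and an explicit form appears in \cite[Theorem 3.2]{PN}.

A sequence $(P_\nu)$ of points of an integral variety $Z$ is {\bf generic} if each proper closed subset of $Z$ contains $P_\nu$ for only finitely many $\nu$. Every sequence of rational points of a variety has a subsequence that is generic in some integral closed subvariety: take a minimal closed subset containing infinitely many terms. We often suppress the index $\nu$, and asymptotic notation refers to $\nu\to\infty$.

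\subsection{A Jacobian inequality}
We use Theorem~\ref{thm:vojta} only through the following consequence. For $P\in\Z^M$, let $|P|$ be the largest absolute value of a coordinate, and put $H(P)=\max\{2,|P|\}$.

\begin{prop}\label{prop:jacobian}
Let $Z\subset\A^M$ be an integral closed subvariety of dimension $r\ge1$, and let $(P_\nu)$ be a generic sequence in $Z$ with integer coordinates. Let $y_1,\dots,y_r,g_1,\dots,g_r$ be nonzero regular functions on $Z$, and put
\[
\omega=\dd y_1\wedge\dots\wedge\dd y_r,\qquad
\theta=\frac{\dd g_1}{g_1}\wedge\dots\wedge\frac{\dd g_r}{g_r}.
\]
If $\omega\ne0$, then for every $\epsilon>0$ the rational function $\theta/\omega$ satisfies
\[
\big|(\theta/\omega)(P_\nu)\big|\ll H(P_\nu)^\epsilon.
\]
\end{prop}

\begin{proof}
Let $\overline Z$ be the closure of $Z$ in $\bP^M$. By resolution of singularities, there are a smooth projective variety $V$ and a birational morphism $V\to\overline Z$ with two properties. First, each $g_i$ extends to a morphism $V\to\bP^1$. Second, if $L$ is the pullback of the hyperplane at infinity, then $D=L_{\mathrm{red}}$ has simple normal crossings.

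For large $\nu$ we may regard $P_\nu$ as a point of $V(\Q)$. The divisor $L$ is big, and $\hgt_L(P_\nu)=\log H(P_\nu)+O(1)$. Since $P_\nu$ has integer coordinates and $0\le D\le L$, we have $\cN(D,P_\nu)=O(1)$.

Fix a continuous metric $\|\cdot\|$ on the line bundle $K_V+D$ over $V(\R)$, and let $E$ be the divisor of $\omega$ as a rational section of this bundle. The form $\omega$ is regular on $V\setminus D$, so $E+mD$ is effective for some $m$. Hence $\cN(E,P_\nu)$ is bounded below. By Theorem~\ref{thm:vojta}, for large $\nu$ we have
\begin{equation}\label{eq:omega}
-\log\|\omega(P_\nu)\|\le\hgt_{K_V+D}(P_\nu)+O(1)\le\epsilon\log H(P_\nu)+O(1).
\end{equation}

On the other hand, the numbers $g_i(P_\nu)$ have bounded denominators and are nonzero for large $\nu$. Thus, for some $\delta>0$, these $P_\nu$ lie in the compact set
\[
\big\{P\in V(\R):|g_i(P)|\in[\delta,\infty]\text{ for all }i\big\}.
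\]
The poles of the $g_i$ lie in $D$, so $\theta$ is a regular section of $K_V+D$ away from the zeros of the $g_i$. Therefore $\|\theta\|$ is bounded on this compact set, and the result follows from \eqref{eq:omega}.
\end{proof}

\section{Weighted power sums}\label{sec:sums}

We keep the integers $n,d,c_1,\dots,c_n$ fixed. Define the power sums and the gaps of $x=(x_1,\dots,x_n)$ by
\[
p_k=\sum_{i=1}^nc_ix_i^k\quad(1\le k\le d),\qquad z_i=x_i-x_{i-1}\quad(1\le i\le n),
\]
where $x_0=0$. Cancellation can make individual power sums small. The next lemma compares them with a regularly growing envelope $E_k$, and shows that the cancellations impose independent conditions on $x$. This is where positivity is used.

\begin{lem}\label{lem:sums}
Let a sequence of admissible tuples $x$ be given. After passing to a subsequence, there are positive real numbers $E_1,\dots,E_d$ depending on $\nu$, and fixed sets $S_0\subset\{1,\dots,d\}$ and $I_0\subset\{1,\dots,n\}$ with $|S_0|+|I_0|=n$, such that the following statements hold.
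\begin{enumerate}
\item[\textup{(1)}] We have $E_1\ll x_n$, $\ E_k\le E_{k+1}\le x_nE_k$ for $k<d$, and $E_d\gg x_n^{d-n}z_1\cdots z_n$.
\item[\textup{(2)}] We have $|p_k|\ll E_k$ for all $k$, and $|p_k|\gg E_k$ for $k\notin S_0$.
\item[\textup{(3)}] In the cotangent space of $\R^n$ at $x$, each of $\dd z_1/z_1,\dots,\dd z_n/z_n$ is a linear combination, with bounded coefficients, of the $n$ covectors
\[
\dd p_k/E_k\quad(k\in S_0),\qquad\dd z_i/z_i\quad(i\in I_0).
\]
\end{enumerate}
\end{lem}

We will use a classical consequence of Rolle's theorem \cite[Part Five, Problem 75]{PS}. If $Q_1,\dots,Q_m$ are nonzero real polynomials and $\alpha_1,\dots,\alpha_m$ are distinct real numbers, then
\begin{equation}\label{eq:rolle}
\sum_{l=1}^mQ_l(s)e^{\alpha_ls}\quad\text{has fewer than}\quad\sum_{l=1}^m(\deg Q_l+1)\quad\text{real zeros,}
\end{equation}
counted with multiplicity.

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
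We pass to subsequences freely. Assume that each ratio $x_{i+1}/x_i$ converges in $[1,\infty]$. Cutting $\{1,\dots,n\}$ wherever the limit is infinite divides it into intervals, which we call \emph{groups} and order in the natural way. For a group $G$, let $X_G=\max_{i\in G}x_i$, and put $t_i=\log(x_i/X_G)$ for $i\in G$. The $t_i$ in one group are distinct, and each of them converges. Set
\[
M_G=\max_{0\le j<|G|}\Big|\sum_{i\in G}c_it_i^j\Big|.
\]
Then $M_G=O(1)$, and $M_G>0$ by Vandermonde's determinant. We may assume that each of these moments, divided by $M_G$, converges.

Let $\varphi$ be a smooth function on $\R$. Divided differences of $\varphi$ are continuous in the nodes. Hence the polynomial of degree less than $|G|$ interpolating $\varphi$ at the $t_i$, $i\in G$, converges to the Hermite interpolant at the limiting nodes. It follows that
\[
\Lambda_G(\varphi)=\lim\frac1{M_G}\sum_{i\in G}c_i\varphi(t_i)
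\]
exists and depends only on finitely many derivatives of $\varphi$ at finitely many points. The functional $\Lambda_G$ is nonzero, since it takes the value $\pm1$ on some $t^j$. Thus
\begin{equation}\label{eq:Lambda}
\Lambda_G(\varphi)=\sum_l\sum_{j=0}^{r_l-1}b_{lj}\,\varphi^{(j)}(\alpha_l)
\end{equation}
with distinct real numbers $\alpha_l$ and with $b_{l,r_l-1}\ne0$. We put $r_G=\sum_lr_l\ge1$.

Now define
\[
E_k=\max_GM_GX_G^k,\qquad\rho_{G,k}=\lim\frac{M_GX_G^k}{E_k}\in[0,1].
\]
For each $k$, some $\rho_{G,k}$ equals $1$. Since $X_{G'}/X_G\to\infty$ when $G<G'$, we have
\begin{equation}\label{eq:monotone}
\rho_{G',k}\,\rho_{G,k'}=0\qquad\text{whenever }G<G'\text{ and }k<k'.
\end{equation}
Moreover,
\begin{equation}\label{eq:limit}
\frac{p_k}{E_k}\longrightarrow\sum_G\rho_{G,k}\,\Lambda_G(e^{kt}).
\end{equation}
Let $S_0$ be the set of $k$ for which this limit is zero. Then (2) holds.

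The first two assertions in (1) are clear. For the last, let $G$ be the group containing $n$. The function $\prod_{i\in G\setminus\{n\}}(e^t-x_i/x_n)$ is a linear combination of $1,e^t,\dots,e^{(n-1)t}$ with bounded coefficients, and it vanishes at $t_i$ for each $i\in G\setminus\{n\}$. Summing its values at the $t_i$, $i\in G$, with weights $c_i$ gives
\[
M_G\gg\prod_{i\in G\setminus\{n\}}\frac{x_n-x_i}{x_n}\ge\prod_{i\in G\setminus\{n\}}\frac{z_{i+1}}{x_n}\ge\prod_{i=1}^n\frac{z_i}{x_n}.
\]
Since $E_d\ge M_Gx_n^d$, this proves (1).

For (3), we first claim that the linear map
\begin{equation}\label{eq:onto}
(\varphi_G)_G\longmapsto\Big(k\sum_G\rho_{G,k}\,\Lambda_G(e^{kt}\varphi_G)\Big)_{k\in S_0},
\end{equation}
defined on tuples of smooth functions, is onto $\R^{S_0}$. Suppose not. Then there are real numbers $\lambda_k$, $k\in S_0$, not all zero, such that for every $G$ the function
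\[
\psi_G(t)=\sum_{k\in S_0}\lambda_k\rho_{G,k}e^{kt}
\]
satisfies $\Lambda_G(\psi_G\varphi)=0$ for all $\varphi$. Let $k^*$ be the largest index with $\lambda_{k^*}\ne0$, let $G$ be the last group with $\rho_{G,k^*}>0$, and put
\[
T=\{k\in S_0:\lambda_k\rho_{G,k}\ne0\}.
\]
By \eqref{eq:Lambda}, the function $\psi_G$ vanishes to order at least $r_l$ at each $\alpha_l$. Hence $|T|\ge r_G+1$ by \eqref{eq:rolle}.

Let $k\in T$ with $k\ne\min T$. If $G'<G$, then $\rho_{G',k}=0$ by \eqref{eq:monotone}, because $\rho_{G,\min T}>0$. If $G'>G$, then again $\rho_{G',k}=0$: this follows from \eqref{eq:monotone} when $k<k^*$, and from the choice of $G$ when $k=k^*$. As $k\in S_0$, formula \eqref{eq:limit} now gives $\Lambda_G(e^{kt})=0$. So the function $s\mapsto\Lambda_G(e^{st})$ has at least $r_G$ real zeros. This contradicts \eqref{eq:Lambda} and \eqref{eq:rolle}, and proves the claim.

To a tuple $(\varphi_G)$ we attach the tangent vector at $x$ given by
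\[
\dot x_i=x_i\,\varphi_G\big(\log(x_i/X_G)\big)\qquad(i\in G).
\]
The numbers $\dot p_k/E_k$, $k\in S_0$, converge to the right side of \eqref{eq:onto}. Also $\dot z_i/z_i=O(1)$ for all $i$. Indeed, this follows from the mean value theorem if $i-1$ and $i$ lie in the same group, and from $z_i/x_i\to1$ otherwise. By the claim, the matrix
\[
A=\Big(\frac{z_i}{E_k}\frac{\partial p_k}{\partial z_i}\Big)_{k\in S_0,\ 1\le i\le n}
\]
therefore admits a bounded matrix $R_0$ such that $AR_0$ tends to the identity. So $R=R_0(AR_0)^{-1}$ is a bounded right inverse of $A$.

Let $A_1$ be an $|S_0|\times|S_0|$ submatrix of $A$ whose determinant has the largest absolute value. We may assume that its set of columns is independent of $\nu$, and we let $I_0$ index the other columns. By Cramer's rule, the entries of $A_1^{-1}A$ have absolute value at most $1$. Hence $A_1^{-1}=(A_1^{-1}A)R$ is bounded too. Multiplying the identity
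\[
(\dd p_k/E_k)_{k\in S_0}=A\cdot(\dd z_i/z_i)_{1\le i\le n}
\]
by $A_1^{-1}$ gives (3).
\end{proof}

\section{Subvarieties of the universal equation}\label{sec:universal}

Let $\cX\subset\A^d\times\A^n$ be the hypersurface defined by \eqref{eq:main}, that is, by
\[
a_1p_1(x)+\dots+a_dp_d(x)=0.
\]
We call a point $(a,x)$ of $\cX$ admissible if $a\in\Z^d$ and $x$ is admissible.

We first outline the argument. Suppose that $Z\subset\cX$ dominates $\A^d$ with fibers of dimension $w$, and that it has a generic sequence of admissible points in which $x$ is much larger than $a$. Differentiating the equation shows that $\sum_kp_k\,\dd a_k$ lies in the space $U$ of forms on $Z$ that are combinations both of the $\dd a_k$ and of the $\dd x_i$. This space has dimension at most $n-w$. Since $p_k$ grows roughly like $x_n^k$, two Pl\"ucker coordinates of $U$ must have a ratio of roughly $x_n^{d-n+w}$ or more. But that ratio is a Jacobian, and Proposition~\ref{prop:jacobian} bounds it by roughly $x_n^n$. Hence $w\le2n-d$. Lemma~\ref{lem:sums} shows that whatever cancellation takes away from the first estimate is regained in the second.

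For the counting statement in Theorem~\ref{thm:main}, we need to run this argument on several copies of $\cX$ at once.

\begin{prop}\label{prop:key}
Let $N\ge1$ and $\alpha,\beta\ge0$. Let $Z\subset\cX^N$ be an integral closed subvariety of dimension $Nd+w$ that dominates $(\A^d)^N$. Suppose that $Z$ has a generic sequence $(P_\nu)$ of $N$-tuples $(a^{(j)},x^{(j)})_{j=1}^N$ of admissible points, and that there are real numbers $X=X_\nu\to\infty$ with
\[
X\le x_n^{(j)}\le2X,\qquad|a^{(1)}|\le X^{\alpha+o(1)},\qquad|a^{(j)}-a^{(1)}|\le X^{\beta+o(1)}
\]
for all $j$. Then
\[
w\le N(2n-d)+d\alpha+(N-1)d\beta.
\]
\end{prop}

\begin{proof}
Let $F=\Q(Z)$. We have $H(P_\nu)\le X^{O(1)}$, so every nonzero regular function $g$ on $Z$ satisfies $1\ll|g(P_\nu)|\le X^{O(1)}$ for large $\nu$. Since $F$ is countable, we may pass to a subsequence along which
\[
[g]=\lim\frac{\log|g(P_\nu)|}{\log X}
\]
exists in $\R$ for every $g\in F^\times$. We put $[0]=-\infty$. Then $[gg']=[g]+[g']$ and $[g+g']\le\max\{[g],[g']\}$, and $[g]\ge0$ if $g$ is regular and nonzero.

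We use indices $\kappa=(j,k)$ with $1\le j\le N$ and $1\le k\le d$, ordered lexicographically, and write $a_\kappa=a_k^{(j)}$ and $p_\kappa=p_k(x^{(j)})$. Apply Lemma~\ref{lem:sums} to each $x^{(j)}$ to obtain numbers $E_\kappa$. Passing to a further subsequence, define
\[
\eta_\kappa=\lim\frac{\log E_\kappa}{\log X},\qquad
\sigma_\kappa=\min\{1,\eta_\kappa-[p_\kappa]\},\qquad
\tau_j=n-\sum_{i=1}^n\big[z_i^{(j)}\big].
\]
Put $\sigma=\sum_\kappa\sigma_\kappa$ and $\tau=\sum_j\tau_j$. By Lemma~\ref{lem:sums}(2), we have $0\le\sigma_{j,k}\le1$, and $\sigma_{j,k}=0$ unless $k$ lies in the set $S_0$ attached to $x^{(j)}$. By Lemma~\ref{lem:sums}(1),
\begin{equation}\label{eq:eta}
\eta_{j,k}\text{ and }k-\eta_{j,k}\text{ are nondecreasing in }k,\qquad0\le k-\eta_{j,k}\le\tau_j.
\end{equation}

\medskip\noindent{\bf Step 1: The space $U$.}
In the $F$-vector space $\Omega_{F/\Q}$, let $\mathcal A$ be the span of the $\dd a_\kappa$, and let $\mathcal B$ be the span of the $\dd z_i^{(j)}$. The $\dd a_\kappa$ form a basis of $\mathcal A$, because $Z$ dominates $(\A^d)^N$. Let $m=\dim\mathcal B$, and choose gaps $y_1,\dots,y_m$ among the $z_i^{(j)}$ whose differentials form a basis of $\mathcal B$. Since $\mathcal A+\mathcal B=\Omega_{F/\Q}$, the space $U=\mathcal A\cap\mathcal B$ has dimension
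\[
u=m-w.
\]
Differentiating the $j$th equation gives
\[
\mathbf p_j:=\sum_{k=1}^dp_{j,k}\,\dd a_{j,k}=-\sum_{k=1}^da_{j,k}\,\dd p_{j,k}\in U.
\]

Let $\xi_\kappa\in U^*$ be the linear form giving the coefficient of $\dd a_\kappa$. These forms span $U^*$. For a set $J$ of $u$ indices, consider the top-degree form
\[
\omega_J=\dd y_1\wedge\dots\wedge\dd y_m\wedge\bigwedge_{\kappa\notin J}\dd a_\kappa.
\]
Fix a basis $\mathbf e_1,\dots,\mathbf e_u$ of $U$. Extending it to a basis of $\mathcal B$ and expanding, we see that
\begin{equation}\label{eq:plucker}
\omega_J=\pm\det\big(\xi_\kappa(\mathbf e_l)\big)_{\kappa\in J,\,1\le l\le u}\cdot\omega_0
\end{equation}
for a nonzero form $\omega_0$ independent of $J$.

\medskip\noindent{\bf Step 2: An upper bound.}
We show that whenever $\omega_J\ne0$, every $J'$ satisfies
\begin{equation}\label{eq:upper}
[\omega_{J'}/\omega_J]\le2Nn-m-\tau-\sigma+d\alpha+(N-1)d\beta.
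\end{equation}

For large $\nu$, the point $P_\nu$ is a smooth point of $Z$, and we expand $\omega_{J'}$ there. Write $\dd y_l=y_l\cdot\dd y_l/y_l$, and express each $\dd y_l/y_l$ in terms of the $Nn$ covectors supplied by Lemma~\ref{lem:sums}(3). Express each $\dd a_\kappa$ in terms of the differentials of the $Nd$ functions
\begin{equation}\label{eq:b}
a_{1,k}\qquad\text{and}\qquad a_{j,k}-a_{1,k}\quad(j\ge2).
\end{equation}
A term containing $\dd p_\kappa$ vanishes if $p_\kappa=0$ in $F$. Otherwise we write $\dd p_\kappa/E_\kappa=(p_\kappa/E_\kappa)\,\dd p_\kappa/p_\kappa$. In this way $\omega_{J'}(P_\nu)$ becomes a linear combination, with bounded coefficients, of the values at $P_\nu$ of finitely many expressions
\[
y_1\cdots y_m\cdot\prod_{\kappa\in T}\frac{p_\kappa}{E_\kappa}\cdot b\cdot\theta.
\]
Here $b$ is a product of distinct functions from \eqref{eq:b}, and $\theta$ is a wedge product of logarithmic differentials of nonzero regular functions.

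We estimate the four factors. First, $[y_1\cdots y_m]\le Nn-\tau$, because $[z]\ge0$ for every gap $z$. Second, each term uses $m$ of the $Nn$ covectors, so at most $Nn-m$ indices with $\sigma_\kappa>0$ are missing from $T$. The product over $T$ therefore has absolute value at most $X^{-\sigma+Nn-m+o(1)}$. Third, $[b]\le d\alpha+(N-1)d\beta$. Finally, $[\theta/\omega_J]\le0$ by Proposition~\ref{prop:jacobian}. Adding these bounds gives \eqref{eq:upper}.

\medskip\noindent{\bf Step 3: A lower bound.}
We find $J$ and $J'$ with $\omega_J\ne0$ and
\begin{equation}\label{eq:lower}
[\omega_{J'}/\omega_J]\ge Nd-u-\tau-\sigma.
\end{equation}

Let $S=\{\kappa:\sigma_\kappa<1\}$. For $\kappa\in S$ we have $p_\kappa\ne0$ and $[p_\kappa]=\eta_\kappa-\sigma_\kappa$. Call $\kappa\in S$ a \emph{pivot} if $\xi_\kappa$ is not in the span of the $\xi_{\kappa'}$ with $\kappa'\in S$ and $\kappa'<\kappa$. Let $s_1<\dots<s_r$ be the pivots, so that $r\le u$. For each $j$, the first element of $S$ of the form $(j,k)$, if there is one, is a pivot: its linear form is nonzero on $\mathbf p_j$, while all earlier ones vanish on $\mathbf p_j$. Divide $S$ into $r$ consecutive blocks, each beginning at a pivot. Then $j$ is constant on each block. Let $t_l$ be the last element of the block beginning at $s_l$.

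For $0\le l\le r$, we construct a set $T_l$ of $l$ indices from the first $l$ blocks such that
\begin{equation}\label{eq:exchange}
\bigwedge_{\kappa\in T_l}\xi_\kappa=D_l\cdot\xi_{s_1}\wedge\dots\wedge\xi_{s_l},\qquad D_l\in F^\times,\qquad[D_l]\ge\sum_{i=1}^l\big([p_{t_i}]-\eta_{s_i}\big).
\end{equation}
Start with $T_0=\varnothing$. Given $T_{l-1}$, the forms indexed by $T_{l-1}\cup\{s_l\}$ are a basis of the span of $\xi_{s_1},\dots,\xi_{s_l}$. This span contains $\xi_{t_l}$, so
\[
\xi_{t_l}=\sum_{\kappa\in T_{l-1}\cup\{s_l\}}\gamma_\kappa\xi_\kappa\qquad\text{with }\gamma_\kappa\in F.
\]
Evaluate this at $\mathbf p_j$, where $j$ is the first coordinate of $s_l$. The left side becomes $p_{t_l}$. On the right, $\xi_\kappa(\mathbf p_j)$ is zero unless $\kappa$ has first coordinate $j$. In that case it equals $p_\kappa$, and $[p_\kappa]\le\eta_\kappa\le\eta_{s_l}$ by \eqref{eq:eta}. Hence some $\kappa$ satisfies $[\gamma_\kappa]\ge[p_{t_l}]-\eta_{s_l}$. Let $T_l$ be obtained from $T_{l-1}\cup\{s_l\}$ by replacing this $\kappa$ with $t_l$. Then $D_l=\pm\gamma_\kappa D_{l-1}$, and \eqref{eq:exchange} holds.

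Choose $u-r$ further indices whose forms complete $\xi_{s_1},\dots,\xi_{s_r}$ to a basis of $U^*$. Adjoin them to $\{s_1,\dots,s_r\}$ to obtain $J$, and to $T_r$ to obtain $J'$. By \eqref{eq:plucker}, we have $\omega_J\ne0$ and $\omega_{J'}/\omega_J=\pm D_r$.

It remains to estimate $[D_r]$. For a block running from $s=(j,k)$ to $t=(j,k')$,
\[
[p_t]-\eta_s=(k'-k)-\big((k'-\eta_t)-(k-\eta_s)\big)-\sigma_t.
\]
Summed over all blocks, the terms $k'-k$ contribute at least $|S|-r$. By \eqref{eq:eta}, the middle terms in parentheses contribute at most $\tau$. Therefore
\[
[D_r]\ge|S|-u-\tau-\sum_{\kappa\in S}\sigma_\kappa=Nd-u-\tau-\sigma,
\]
since $\sigma_\kappa=1$ for $\kappa\notin S$. This proves \eqref{eq:lower}.

\medskip
Comparing \eqref{eq:upper} with \eqref{eq:lower}, and recalling that $w=m-u$, gives the proposition.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

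\subsection{Large solutions}
We begin with the dimension bound, which uses Proposition~\ref{prop:key} with $N=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We show by Noetherian induction that, for every closed subset $Z\subset\cX$, the assertion holds for the solutions with $(a,x)\in Z$. The assertion is preserved by finite unions, so we may assume that $Z$ is integral.

If $Z$ does not dominate $\A^d$, take a nonzero $\Delta$ vanishing on its image. Otherwise write $\dim Z=d+w$. If $w\le2n-d$, choose $\Delta$ so that the fibers of $Z$ over $\{\Delta\ne0\}$ have dimension at most $w$.

Suppose that $w>2n-d$. We claim that there are a proper closed subset $Z'\subset Z$ and a constant $C$ such that every admissible point of $Z\setminus Z'$ has $x_n\le(2+|a|)^C$. If not, enumerate the countably many proper closed subsets of $Z$. For each $\nu$, choose an admissible point $P_\nu$ outside the first $\nu$ of them with $x_n>(2+|a|)^\nu$. This sequence is generic, and Proposition~\ref{prop:key} applies with $N=1$, $X=x_n$ and $\alpha=\beta=0$. It gives $w\le2n-d$, a contradiction. The claim follows, and we finish by applying the induction hypothesis to $Z'$.
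\end{proof}

\subsection{Almost all polynomials}
If many polynomials had solutions, we could find many such polynomials with nearby coefficients. Proposition~\ref{prop:key} with $N$ large rules this out.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $\delta=1/(8nd)$. Suppose that, for arbitrarily large $B$, more than $B^{d-\delta}$ vectors $a$ with $|a|\le B$ admit an admissible solution. We consider only such $B$.

Let $\Delta$ and $C$ be as in part (1). Only $O(B^{d-1})$ of our vectors satisfy $\Delta(a)=0$. For the others, every admissible solution has $x_n\le(2+B)^C$, because $2n-d<0$. Next, there are at most $B^{1/2}$ admissible $x$ with $x_n\le B^{1/(2n)}$. Each has $(p_1,\dots,p_d)\ne0$ by Vandermonde's determinant, so together they account for $O(B^{d-1/2})$ vectors $a$.

Dividing the remaining range for $x_n$ into dyadic intervals, we obtain a number $X\ge B^{1/(2n)}$ and a set $\Sigma\subset\Z^d\cap[-B,B]^d$ with
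\[
|\Sigma|\gg B^{d-\delta}/\log B,
\]
such that every $a\in\Sigma$ admits an admissible solution with $X\le x_n\le2X$.

Let $N=4nd+1$ and $R=\lceil B^{2\delta}\rceil$. We claim that, for each nonzero polynomial $\Phi$ on $(\A^d)^N$ and all large $B$ under consideration, there are $a^{(1)},\dots,a^{(N)}\in\Sigma$ with
\[
|a^{(j)}-a^{(1)}|<R\quad\text{for all }j,\qquad\Phi(a^{(1)},\dots,a^{(N)})\ne0.
\]
Indeed, view $\Phi$ as a polynomial in $a^{(2)},\dots,a^{(N)}$, and let $\Phi_1(a^{(1)})$ be a nonzero coefficient. Remove from $\Sigma$ the $O(B^{d-1})$ zeros of $\Phi_1$. Cover the lattice points of $[-B,B]^d$ by $O\big((B/R)^d\big)$ cubes with $R^d$ lattice points each. One of these cubes contains
\[
\gg R^dB^{-\delta}/\log B\ge R^{d-1}B^\delta/\log B
\]
of the remaining points of $\Sigma$. A nonzero polynomial in $d$ variables of degree at most $\deg\Phi$ has only $O(R^{d-1})$ zeros in the cube. So we can choose $a^{(1)},\dots,a^{(N)}$ one at a time among these points, keeping the partially evaluated polynomial nonzero at each step. This proves the claim.

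Enumerate the nonzero polynomials over $\Q$ on $(\A^d)^N$. Apply the claim to the product of the first $\nu$ of them, with $B=B_\nu\to\infty$, and attach to each $a^{(j)}$ an admissible solution with $X\le x_n^{(j)}\le2X$. This gives a sequence in $\cX^N$ whose image in $(\A^d)^N$ is generic. A subsequence is then generic in an integral closed subvariety $Z\subset\cX^N$, and $Z$ dominates $(\A^d)^N$.

Since $B\le X^{2n}$, Proposition~\ref{prop:key} applies with $\alpha=2n$ and $\beta=1/(2d)$. As $d\ge2n+1$, it gives
\[
0\le w\le-N+2nd+\frac{N-1}2=-1,
\]
which is absurd.
\end{proof}

\subsection{Construction of $B_h$ polynomials}
In degree $4h-1$, Theorem~\ref{thm:main} allows finitely many curves of solutions. We remove them by restricting to an arithmetic progression.

\begin{proof}[Proof of Theorem~\ref{thm:Bh}]
The constant term of $f$ does not affect \eqref{eq:Bh}. Moving all terms to one side and collecting equal arguments turns a nontrivial solution of \eqref{eq:Bh} into an admissible solution of an equation \eqref{eq:main} with
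\[
\sum_ic_i=0,\qquad\sum_i|c_i|\le2h,\qquad2\le n\le2h.
\]
There are finitely many such vectors $c=(c_1,\dots,c_n)$. Part (3) follows by applying Theorem~\ref{thm:main}(2) to each of them.

Let $\Delta$ be the product of the polynomials given by Theorem~\ref{thm:main}(1) for these $c$. For $a$ with $\Delta(a)\ne0$, let $Y_c\subset\A^n$ be the Zariski closure of the admissible solutions of \eqref{eq:main}. Then
\begin{equation}\label{eq:dim}
\dim Y_c\le\max\{0,4h-d\}.
\end{equation}

To prove (1), let $d\ge4h-1$, and choose $a$ with positive entries and $\Delta(a)\ne0$. By \eqref{eq:dim}, each irreducible component of $Y_c$ has dimension at most $1$. It also contains an admissible point, so it is not contained in the diagonal $x_1=\dots=x_n$. Hence $Y_c$ meets the diagonal in finitely many points. Choose a positive integer $r$ such that $(r,\dots,r)\notin Y_c$ for every $c$. For each $c$, choose $\Psi_c\in\Z[x_1,\dots,x_n]$ vanishing on $Y_c$ with $\Psi_c(r,\dots,r)\ne0$, and let $M$ be an integer larger than every $|\Psi_c(r,\dots,r)|$. If all $x_i\equiv r\pmod M$, then
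\[
\Psi_c(x)\equiv\Psi_c(r,\dots,r)\not\equiv0\pmod M,
\]
so $x\notin Y_c$. Thus $f_a(Mx+r)$ is a $B_h$ polynomial of degree $d$ with positive coefficients.

To prove (2), let $d\ge4h$. By \eqref{eq:dim}, every $Y_c$ is finite. So \eqref{eq:Bh} has finitely many nontrivial solutions, where, as usual, solutions are counted after cancelling the arguments common to both sides. (Without this convention, one coincidence between shorter sums would yield infinitely many solutions by padding.) If $r$ exceeds every coordinate of every point of the sets $Y_c$, then no nontrivial solution has all its arguments greater than $r$, and $f(x+r)$ is a $B_h$ polynomial.
\end{proof}

\end{document}
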